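\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Synchronization by additive noise from local stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flandoli, Gess and Scheutzow derived synchronization by noise from local stability together with global contraction conditions. We show that for SDE on $\R^d$ with non-degenerate additive noise the global conditions are to a large extent automatic. For every non-explosive equation with locally Lipschitz drift, weak synchronization occurs if and only if there is an invariant probability measure and the flow is weakly asymptotically stable. For every gradient drift, and for two general classes of dissipative drifts, a weak attractor is a single point if and only if the flow is asymptotically stable. Local stability itself is not automatic: in every dimension $d\ge3$ we give a gradient-type SDE with positive top Lyapunov exponent which is not weakly asymptotically stable. This answers a question of the same authors.
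\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-time behavior of the random dynamical system (RDS) $\varphi$ generated by
\begin{equation}\label{sde}
 dX_t=b(X_t)\,dt+\sigma\,dW_t\quad\text{on }\R^d,
\end{equation}
where $\sigma>0$. Synchronization means that $\varphi$ has a weak attractor which is a single random point. Weak synchronization means the same for the minimal weak point attractor.

Flandoli, Gess and Scheutzow \cite{FGS17} obtained each of these properties from a local stability condition, a transitivity condition and a global contraction condition. For \eqref{sde} transitivity always holds, so the difficulty lies in the global condition. In the case of synchronization they verified it for drifts which are strictly monotone on arbitrarily large balls. In the case of weak synchronization they also verified it for gradient drifts satisfying the one-sided Lipschitz condition
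\begin{equation}\label{osl}
 (b(x)-b(y),x-y)\le\lambda|x-y|^2\quad\text{for all }x,y\in\R^d.
\end{equation}
Our aim is to remove the global condition from their two main theorems, \cite[Theorems 2.14 and 2.23]{FGS17}, in the setting of \eqref{sde}.

For weak synchronization we remove it entirely. Theorem \ref{thm:weak} states that, as soon as \eqref{sde} has an invariant probability measure, weak asymptotic stability on one open set implies weak synchronization. The drift is only assumed to be locally Lipschitz, and the flow need not be globally defined. The analogous statement on a torus is false, since a drift with a smaller period keeps suitable pairs of points apart forever. The proof shows that periodicity is the only obstruction. If the point attractor had $N\ge2$ points, then these points would act as a translational tile of $\R^d$. The arithmetic rigidity of tilings would then force a periodicity of the drift which is incompatible with an invariant probability measure.

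For synchronization we remove the global condition for three classes of drifts. Theorem \ref{thm:sync} states that a weak attractor is a singleton if and only if $\varphi$ is asymptotically stable, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $b=-\nabla V$ with $V\in C^2(\R^d)$;
\item[(b)] $b$ satisfies \eqref{osl} and $(b(x),x)/|x|\to-\infty$ as $|x|\to\infty$;
\item[(c)] $b$ grows at most polynomially and $(b(x),x)/(1+|b(x)|)\to-\infty$ as $|x|\to\infty$.
\end{enumerate}
In (a) there is no convexity or growth assumption. In (b) the eventual strict monotonicity of \cite[Theorem 3.14]{FGS17} is replaced by a much weaker coercivity condition. The idea is that the noise can imitate any average of translates of $b$, and that in each of the three cases some such average points into a prescribed ball.

These results leave local stability as the only hypothesis. It is asked in \cite[Section 3.4]{FGS17} whether weak asymptotic stability always holds for gradient-type SDE. Theorem \ref{thm:chaos} shows that it does not, in any dimension $d\ge3$.

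The two synchronization theorems are proved in Section \ref{sec:main}. Section \ref{sec:lyap} contains the counterexample, the consequences for negative Lyapunov exponents and the questions which remain open.

\subsection{Comments on the existing literature}

Le Jan \cite{LJ87} showed that on a compact manifold a negative top Lyapunov exponent forces the statistical equilibrium to consist of $N$ atoms. Baxendale \cite{B91} and, on compact metric spaces, Newman \cite{N18} obtained synchronization of trajectories under conditions which allow two points to be brought together. Liu and Sun \cite{LS25} recently weakened the transitivity assumptions of \cite{FGS17} and gave necessary and sufficient criteria which cover degenerate noise. These criteria apply to more general RDS than ours, but they retain a global hypothesis on pairs of points or on images of balls, which has to be checked for each drift. To our knowledge, this hypothesis has not been verified before for general drifts in \eqref{sde}, and synchronization of the set attractor was not known for general gradient drifts.

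Several tools are borrowed. The dilation lemma for tilings goes back to Tijdeman \cite{T95}. We adapt the proof in \cite[Lemma 3.1]{GT21}; see \cite{GGRT23} for measurable tilings and \cite{Bh20} for its combination with spectral arguments. That an incompressible configuration meets a synchronized class exactly once is an idea from the road coloring problem \cite{F90}. Averaging vector fields by fast controls is classical in control theory \cite{J97}.

Positive exponents are known for non-gradient drifts with shear \cite{CE23}, while \cite{FGS17,GT24} prove negative exponents for classes of gradient systems. The results closest to our counterexample concern other models. Isotropic Brownian flows of potential type have a positive exponent for $d\ge5$ \cite{BH86}. Two reflected Brownian motions outside a small ball in a three-dimensional torus, driven by the same noise, do not converge to each other \cite{BCP13}. Our proof uses the perturbed test function method \cite{PSV77}.

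\subsection{Preliminaries and notation}

Throughout, $b$ is locally Lipschitz. For $g\in C([0,t];\R^d)$ with $g(0)=0$, let $\varphi_t(g,x)$ be the value at time $t$ of the solution to
\[
 x_s=x+\int_0^sb(x_u)\,du+\sigma g(s),
\]
provided it exists on $[0,t]$. The set of such pairs $(g,x)$ is open and $\varphi_t$ is continuous on it. We write $\Phi_t:=\varphi_t(0,\cdot)$ for the deterministic local flow.

Let $(\Omega,\F,\PP)$ be the two-sided Wiener space, with shift $\theta_t$ and with $\F_0$ generated by the increments before time $0$. Taking $g=\omega$ gives a local white noise RDS in the sense of \cite{FGS17}. \emph{We always assume that \eqref{sde} is non-explosive}, that is, for each fixed $x$ the solution exists for all times almost surely. When we speak of a weak attractor or of asymptotic stability we also assume, as in \cite{FGS17}, that the RDS is global. This is the case under \eqref{osl}. We often write $\varphi_t(x)$ for $\varphi_t(\cdot,x)$.

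A \emph{weak attractor} is a random compact set $A$ such that $\varphi_t(\omega,A(\omega))=A(\theta_t\omega)$ a.s.\ for each $t\ge 0$, and
\[
 \sup_{x\in K}\operatorname{dist}\big(\varphi_t(\omega,x),A(\theta_t\omega)\big)\to0\quad\text{in probability}
\]
for each compact $K$. If this is required only for singletons $K$, then $A$ is a \emph{weak point attractor}. It is \emph{minimal} if it is contained in every weak point attractor.

\begin{defn}[\cite{FGS17}]
Let $U\subseteq\R^d$ be open and non-empty. The RDS $\varphi$ is
\begin{enumerate}
\item \emph{asymptotically stable on $U$} if $\PP(\diam\varphi_{t_n}(U)\to0)>0$ for some deterministic $t_n\uparrow\infty$;
\item \emph{weakly asymptotically stable on $U$} if there are $t_n\uparrow\infty$ and an event $\M$ with $\PP(\M)>0$ such that $1_\M|\varphi_{t_n}(x)-\varphi_{t_n}(y)|\to0$ in probability for all $x,y\in U$;
\item \emph{swift transitive} if for all $x,y\in\R^d$ and $r>0$ there is a $t>0$ with $\PP(\varphi_t(B(x,r))\subseteq B(y,2r))>0$;
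\item \emph{contracting on large sets} if for each $R>0$ there are $y$ and $t>0$ with $\PP(\diam\varphi_t(B(y,R))\le R/4)>0$.
\end{enumerate}
\end{defn}

We use two standard facts. First, if there is a weak point attractor, then the laws of $\varphi_t(0)$ are tight, so the Krylov--Bogolyubov argument gives an invariant probability measure. Second, by Girsanov's theorem all transition probabilities of \eqref{sde} are equivalent to Lebesgue measure. Hence an invariant probability measure $\rho$ charges every non-empty open set, and by Doob's theorem \cite[Theorem 4.2.1]{DZ96} the law of $\varphi_t(x)$ converges to $\rho$ for every $x$. In other words, $\varphi$ is \emph{strongly mixing}.

We also use the following results, stated here for \eqref{sde}.

\begin{pro}[{\cite[Theorem 2.14, Lemma 2.19, Proposition 2.20]{FGS17}}]\label{pro:fgs}
\leavevmode
\begin{enumerate}
\item If $\varphi$ has a weak attractor and is swift transitive, contracting on large sets and asymptotically stable on some $U$, then synchronization occurs.
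\item If $\varphi$ is strongly mixing with invariant measure $\rho$ and weakly asymptotically stable on some $U$ with $\rho(U)>0$, then there are a deterministic $N\in\N$ and a.s.\ distinct $\F_0$-measurable points $a_1,\dots,a_N$ such that $\{a_1,\dots,a_N\}$ is a minimal weak point attractor.
\end{enumerate}
\end{pro}

\section{Synchronization and weak synchronization for SDE with additive noise}\label{sec:main}

Both parts of this section rest on the maps which the noise can approximate.

\begin{defn}
Let $K\subseteq\R^d$ be compact. A continuous map $\phi:K\to\R^d$ is \emph{attainable} if for every $\e>0$ there are $t>0$ and $g$ such that $\varphi_t(g,\cdot)$ is defined on $K$ and $\sup_K|\varphi_t(g,\cdot)-\phi|<\e$.
\end{defn}

For fixed $t$ the set of such $g$ is open. Since Wiener measure has full support, the approximation therefore also takes place with positive probability.

\begin{lemma}\label{lem:attain}
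Translations are attainable on every compact set, and $\Phi_t$ is attainable on every compact set on which it is defined. If $\phi$ is attainable on $K$ and $\phi'$ on $\phi(K)$, then $\phi'\circ\phi$ is attainable on $K$. In particular, $\varphi$ is swift transitive.
\end{lemma}

\begin{proof}
To translate by $z$, take $g(s)=sz/(\sigma t)$. Let $L$ bound $|b|$ on the $(|z|+1)$-neighborhood of $K$. If $Lt<1$, then solutions starting in $K$ stay in this neighborhood up to time $t$, and $|\varphi_t(g,x)-x-z|\le Lt$. Now let $t\to0$. This is the argument of \cite[Proposition 3.10]{FGS17}. For $\Phi_t$ take $g=0$. For the composition, first choose a control for $\phi'$. Its solution map is defined and uniformly continuous on a neighborhood of $\phi(K)$. Then choose a sufficiently accurate control for $\phi$ and concatenate the two.
\end{proof}

\subsection{Synchronization}

We call a vector field an \emph{averaged drift} if it has the form
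\begin{equation}\label{avg}
 u(x)=z_0+\sum_{i=1}^np_i\,b(x+z_i),\qquad n\ge0,\quad p_i>0,\quad z_i\in\R^d.
\end{equation}
Let $S_r:=\{x:|x|=r\}$.

\begin{lemma}\label{lem:shrink}
Assume that for every $r>0$ there is an averaged drift $u$ with $(u(x),x)<0$ on $S_r$. Then $\varphi$ is contracting on large sets.
\end{lemma}

\begin{proof}
Fix $R>0$. Let $r\le R$ be the infimum of all $s>0$ such that some attainable map sends $\bar B(0,R)$ into $\bar B(0,s)$. It suffices to show that $r=0$.

Suppose that $r>0$ and let $u$ belong to this radius. There are $c>0$ and $\e\in(0,r)$ such that $(u(x),x)\le-c$ whenever $\big||x|-r\big|\le\e$. Let $\Psi_h$ be the composition of the maps $x\mapsto\Phi_{p_ih}(x+z_i)-z_i$, $i=1,\dots,n$, and of the translation by $hz_0$. For small $h$ it is defined and attainable on $K:=\bar B(0,r+\e)$, and
\[
 \Psi_h(x)=x+hu(x)+O(h^2)\quad\text{uniformly on }K.
\]
Treating the cases $|x|\ge r-\e$ and $|x|<r-\e$ separately, we find for small $h$ that
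\[
 |\Psi_h(x)|^2\le\max\big\{|x|^2-ch,\ (r-\e/2)^2\big\}\quad\text{for all }x\in K.
\]
Hence an iterate of $\Psi_h$ maps $K$ into $\bar B(0,r-\e/2)$. By Lemma \ref{lem:attain} this contradicts the definition of $r$.
\end{proof}

If no averaged drift points inward on a given sphere, then $b$ satisfies a convolution inequality on the whole space.

\begin{lemma}\label{lem:dual}
Let $r>0$ and assume that no averaged drift satisfies $(u(x),x)<0$ on $S_r$. Then there is a probability measure $m$ on $S_r$ with $\int x\,dm(x)=0$ and
\begin{equation}\label{dual}
 \int\big(b(z+x),x\big)\,dm(x)\ge0\quad\text{for all }z\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
The functions $x\mapsto(u(x),x)$, with $u$ as in \eqref{avg}, form a convex cone in $C(S_r)$. It is disjoint from the open convex cone of strictly negative functions. By the Hahn--Banach and Riesz theorems there is a non-zero signed measure $m$ which is non-negative on the first cone and non-positive on the second. Thus $m\ge0$, and we normalize it. Constant $u$ give $\int x\,dm=0$, and $u=b(\cdot+z)$ gives \eqref{dual}.
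\end{proof}

For $b=-\nabla V$, inequality \eqref{dual} says that $V$ is superharmonic with respect to a non-local operator. We need a Liouville theorem for this operator which assumes no bound on the growth of $V$.

\begin{lemma}\label{lem:liouville}
Let $m\ne\delta_0$ be a compactly supported probability measure on $\R^d$ with mean zero. There is no $V\in C^1(\R^d)$ such that $V(x)\to\infty$ as $|x|\to\infty$ and
\[
 \int\big(\nabla V(z+x),x\big)\,dm(x)\le0\quad\text{for all }z\in\R^d.
\]
\end{lemma}

\begin{proof}
Suppose that $V$ is such a function. The integrand is a directional derivative, so we may restrict $V$ to the span of $\supp m$ and make a linear change of variables. We may thus work on $\R^k$, $k\ge1$, and assume that $\int x\otimes x\,dm=\mathrm{Id}$. Adding a constant, we assume $V\ge0$. Let $\ell\ge1$ bound $|x|$ on $\supp m$. Integration by parts gives
\begin{equation}\label{weakform}
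 \int V(w)\,L\psi(w)\,dw\le0,\qquad L\psi(w):=-\int\big(\nabla\psi(w-x),x\big)\,dm(x),
\end{equation}
for every Lipschitz function $\psi\ge0$ with compact support.

\textit{Step 1:} We prove that $I(T):=\int_{B(0,T)}V\,dw$ grows at most polynomially.

For $\psi(w)=\frac12(T^2-|w|^2)^+$ we have
\[
 L\psi(w)=\int_{\Gamma_w}\big((w,x)-|x|^2\big)\,dm(x),\qquad
 \Gamma_w:=\big\{x:2(w,x)>|w|^2-T^2+|x|^2\big\}.
\]
For a unit vector $e$, the variable $(e,x)$ has mean $0$, variance $1$ and modulus at most $\ell$ under $m$. Its positive part therefore has mean at least $1/(2\ell)$. With $\kappa:=1/(8\ell^2)$ it follows that $m\{(e,x)\ge2\kappa\}\ge\kappa$. For all sufficiently large $T$ we obtain three bounds.
\begin{itemize}
\item If $|w|<T$, then $(w,x)\le\ell^2/2$ outside $\Gamma_w$. Since $m$ has mean zero, $\int_{\Gamma_w}(w,x)\,dm\ge-\ell^2/2$. Hence $L\psi(w)\ge-2\ell^2$.
\item If $T\le|w|\le T+\kappa$, then $(w,x)>0$ on $\Gamma_w$, and $\Gamma_w$ contains every $x\in\supp m$ with $(w,x)\ge2\kappa|w|$. Hence $L\psi(w)\ge2\kappa^2T-\ell^2\ge\kappa^2T$.
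\item If $|w|>T+\kappa$, then $(w,x)\ge\kappa T\ge\ell^2$ on $\Gamma_w$. Hence $L\psi(w)\ge0$.
\end{itemize}
Now \eqref{weakform} yields $\kappa^2T\,\big(I(T+\kappa)-I(T)\big)\le2\ell^2I(T)$. Thus $I(T+\kappa)\le(1+C/T)I(T)$, and the claim follows by iteration.

\textit{Step 2:} Let $\gamma_T$ be the centered Gaussian density with covariance $T^2\mathrm{Id}$, and let $J(T):=\int V\gamma_T\,dw$ for $T\ge1$. By Step 1, $J$ is finite and grows at most polynomially, and a cut-off argument extends \eqref{weakform} to $\psi=\gamma_T$. Taylor's formula and the first two moments of $m$ give
\[
 |L\gamma_T(w)-\Delta\gamma_T(w)|\le C\sup_{|y|\le\ell}\|D^3\gamma_T(w-y)\|\le CT^{-3}\gamma_{2T}(w),
\]
with $C$ independent of $T\ge1$. Since $\partial_T\gamma_T=T\Delta\gamma_T$, we deduce from \eqref{weakform} that
\[
 J'(T)\le CT^{-2}J(2T).
\]
Consequently $J=O(T^a)$ implies $J=O(T^{a-1})$ if $a>1$, and implies that $J$ is bounded if $a=\frac12$. Starting from a large half-integer $a$, we conclude that $J$ is bounded. But $J(T)=\int V(Tw)\gamma_1(w)\,dw\to\infty$ by Fatou's lemma, a contradiction.
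\end{proof}

\begin{pro}\label{pro:contract}
Assume that $b=-\nabla V$ with $e^{-\beta V}\in L^1(\R^d)$ for some $\beta>0$, or that $b$ satisfies (b) or (c). Then $\varphi$ is contracting on large sets.
\end{pro}

\begin{proof}
By Lemmas \ref{lem:shrink} and \ref{lem:dual} it suffices to exclude a mean zero probability measure $m$ on a sphere $S_r$ which satisfies \eqref{dual}. Suppose that $m$ is one.

\textit{Gradient case:} Let $\eta$ be a smooth probability density with compact support. Then \eqref{dual} also holds for $-\nabla(V*\eta)$. By Jensen's inequality $e^{-\beta V*\eta}\le e^{-\beta V}*\eta$, and the right-hand side tends to $0$ at infinity. Thus $V*\eta\to\infty$, which contradicts Lemma \ref{lem:liouville}.

In the other two cases we restrict $b$ to the span of $\supp m$ and project it orthogonally onto this span. This preserves (b), (c) and \eqref{dual}. We may thus work on $\R^k$, $k\ge1$, with $M:=\int x\otimes x\,dm$ positive definite. Put $\|w\|^2:=(w,M^{-1}w)$ and let $\ell$ bound $\|x\|$ on $\supp m$.

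\textit{Case (b):} By \eqref{osl}, the matrix $Z:=\lambda\,\mathrm{Id}-\frac12(Db+Db^\top)$ is non-negative almost everywhere. Let $E_T:=\{\|w\|<T\}$. For $x\in\supp m$ and $s\in[0,1]$ we have $E_{T+\ell}+sx\supseteq E_T$. Therefore
\begin{align*}
 \int_{E_{T+\ell}}\big[\lambda|x|^2-(b(z+x)-b(z),x)\big]\,dz
 &=\int_0^1\!\int_{E_{T+\ell}}(Z(z+sx)x,x)\,dz\,ds\\
 &\ge\int_{E_T}(Z(w)x,x)\,dw.
\end{align*}
We integrate with respect to $m$, and use \eqref{dual} and $\int x\,dm=0$, to get
\[
 \lambda\tr M\,|E_{T+\ell}|\ge\lambda\tr M\,|E_T|-\int_{E_T}\operatorname{div}(Mb)\,dw.
\]
The outer normal of $E_T$ is $M^{-1}w/|M^{-1}w|$. The divergence theorem thus gives
\[
 -\int_{\partial E_T}\frac{(b(w),w)}{|M^{-1}w|}\,dS(w)\le CT^{k-1}\quad\text{for }T\ge1.
\]
The area of $\partial E_T$ is a constant multiple of $T^{k-1}$, so this contradicts $(b(w),w)/|w|\to-\infty$.

\textit{Case (c):} Let $\psi(w):=(T^2+\|w\|^2)^{-a}$, where $T\ge1$ and $a$ is so large that $|b|\psi$ is integrable. Multiplying \eqref{dual} by $\psi(z)$ and integrating gives
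\[
 \int(b(w),n(w))\,dw\ge0,\qquad n(w):=\int x\,\psi(w-x)\,dm(x).
\]
The second derivatives of $\psi$ on $w+\bar E_\ell$ are bounded by $C(T^2+\|w\|^2)^{-a-1}$. Moreover $-M\nabla\psi(w)=2a(T^2+\|w\|^2)^{-a-1}w$. By Taylor's formula,
\[
 n(w)=2a\,(T^2+\|w\|^2)^{-a-1}\big(w+O(1)\big),
\]
uniformly in $w$ and $T\ge1$. Hence
\[
 \int\big(1+\|w\|^2/T^2\big)^{-a-1}\big[(b(w),w)+C|b(w)|\big]\,dw\ge0
\]
with $C$ independent of $T$. By (c), the bracket is at most $-1$ outside a compact set. The integral therefore tends to $-\infty$ as $T\to\infty$, a contradiction.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:sync}
Assume that $\varphi$ has a weak attractor and that $b$ satisfies (a), (b) or (c). Then synchronization occurs if and only if $\varphi$ is asymptotically stable on some non-empty open set.
\end{thm}

\begin{proof}
Under synchronization, $\diam\varphi_t(B(0,1))\to0$ in probability, and hence almost surely along a sequence. For the converse, by Lemma \ref{lem:attain} and Proposition \ref{pro:fgs}\,(1) we only need contraction on large sets. In cases (b) and (c) this is Proposition \ref{pro:contract}.

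In case (a) it remains to check that $\varrho:=e^{-2V/\sigma^2}$ is integrable. Since there is an attractor, there is an invariant probability measure $\rho$ and $\varphi$ is strongly mixing. The transition semigroup $P_t$ of a gradient diffusion is symmetric with respect to $\varrho\,dx$. Thus $\int fP_tg\,\varrho\,dx=\int gP_tf\,\varrho\,dx$ for $f,g\in C_c(\R^d)$. Letting $t\to\infty$ gives
\[
 \int g\,d\rho\int f\varrho\,dx=\int f\,d\rho\int g\varrho\,dx.
\]
So $\varrho\,dx$ is a multiple of $\rho$, and Proposition \ref{pro:contract} applies.
\end{proof}

\subsection{Weak synchronization}

We now drop all assumptions on the form of the drift. The first ingredient is an asymptotic version of the dilation lemma for tilings. Let $f_n:\R^d\to\{0,1\}$, $n\in\N$, be random functions. We say that $x=(x_1,\dots,x_N)\in(\R^d)^N$ \emph{tiles} if
\[
 \lim_{n\to\infty}\PP\Big(\sum_{j=1}^Nf_n(z+x_j)=1\Big)=1\quad\text{for every }z\in\R^d.
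\]

\begin{lemma}\label{lem:dilation}
If $x$ tiles, then $rx$ tiles for every $r\in1+N!\,\N_0$.
\end{lemma}

\begin{proof}
All prime factors of $r$ exceed $N$, so it suffices to treat a prime $r=p>N$. Let $Tf(z):=\sum_jf(z+x_j)$ and fix $z$. The number $T^pf_n(z)$ is a sum of $N^{p-1}$ values of $Tf_n$ at points which do not depend on $n$. With probability tending to one it therefore equals $N^{p-1}$. On this event the multinomial theorem and Fermat's little theorem give
\[
 \sum_jf_n(z+px_j)\equiv T^pf_n(z)=N^{p-1}\equiv1\pmod p.
\]
The left-hand side lies in $\{0,\dots,N\}$ and $N<p$, so it equals $1$.
\end{proof}

The second ingredient turns the resulting arithmetic relations into a periodicity of the drift. We let maps of $\R^d$ act on $(\R^d)^N$ coordinatewise. A set $\mathcal C\subseteq(\R^d)^N$ is called \emph{control invariant} if $\phi(x)\in\mathcal C$ whenever $x\in\mathcal C$ and $\phi$ is attainable on $\{x_1,\dots,x_N\}$.

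\begin{lemma}\label{lem:rigid}
Let $\mathcal C\subseteq(\R^d)^N$ be non-empty, closed and control invariant. Assume that there is a $\xi\in\R^d$ such that
\begin{equation}\label{vanish}
 \sum_{j=1}^Ne^{ir(\xi,x_j)}=0\quad\text{for all }x\in\mathcal C\text{ and }r\in1+N!\,\N_0.
\end{equation}
Then \eqref{sde} has no invariant probability measure.
\end{lemma}

\begin{proof}
\textit{Step 1:} Let $x\in\mathcal C$, $\alpha_j:=e^{i(\xi,x_j)}$ and $\beta_j:=\alpha_j^{N!}$. By \eqref{vanish}, $\sum_j\alpha_j\beta_j^n=0$ for all $n\in\N_0$. Geometric sequences with distinct ratios are linearly independent, so
\[
 \sum_{j:\,\beta_j=\beta_1}\alpha_j=0.
\]
Hence there is a $k$ with $\beta_k=\beta_1$ and $\alpha_k\ne\alpha_1$. This shows that $\mathcal C$ is the union of the countably many closed sets
\[
 \mathcal C_{k,c}:=\{x\in\mathcal C:(\xi,x_k-x_1)=c\},\qquad 2\le k\le N,\quad c\in\tfrac{2\pi}{N!}\Z\setminus\{0\}.
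\]
By Baire's theorem one of them has non-empty interior $O$ relative to $\mathcal C$. Fix this pair $(k,c)$ and let $D:=\{x_k-x_1:x\in O\}$.

Both $\mathcal C$ and $\mathcal C_{k,c}$ are invariant under simultaneous translation of all coordinates, and hence so is $O$. Also, if $x\in O$, then $\Phi_t(x)\in O$ for small $t\ge0$. Thus, for all $v\in D$ and $z\in\R^d$,
\begin{equation}\label{curve}
 v_t:=\Phi_t(z+v)-\Phi_t(z)\in D\quad\text{for small }t\ge0.
\end{equation}
This curve starts at $v$ with velocity $\dot v_0=b(z+v)-b(z)$.

\textit{Step 2:} Let
\[
 H:=\operatorname{span}\{b(z+v)-b(z):v\in D,\ z\in\R^d\},
\]
and let $P$ be the orthogonal projection onto $H^\perp$. Since $(\xi,\cdot)=c$ on $D$, \eqref{curve} shows that $\xi\in H^\perp$.

The set $G:=\{v:Pb(\cdot+v)=Pb\}$ is a closed subgroup of $\R^d$, and it contains $D$ by the definition of $H$. For a curve as in \eqref{curve} and $s\in\R$, it therefore contains
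\[
 \lim_{t\downarrow0}\lfloor s/t\rfloor\,(v_t-v_0)=s\dot v_0.
\]
Hence $H\subseteq G$.

\textit{Step 3:} Fix $v\in D$. Let $X_t:=\varphi_t(0)$, $Y_t:=\varphi_t(v)$ and $u_t:=P(Y_t-X_t-v)$. Then $Y_t-(X_t+u_t)\in v+H\subseteq G$, so
\[
 \dot u_t=Pb(Y_t)-Pb(X_t)=Pb(X_t+u_t)-Pb(X_t),\qquad u_0=0.
\]
As $b$ is locally Lipschitz, $u\equiv0$. Since $\xi\in H^\perp$, we obtain
\[
 (\xi,Y_t)=(\xi,X_t)+c\quad\text{for all }t\ge0.
\]
If there were an invariant probability measure, then by strong mixing $(\xi,X_t)$ and $(\xi,Y_t)$ would converge in law to the same probability measure on $\R$. This measure would be invariant under the shift by $c\ne0$, which is impossible.
\end{proof}

The second main result is the following.

\begin{thm}\label{thm:weak}
Let $b$ be locally Lipschitz and let \eqref{sde} be non-explosive. Then weak synchronization occurs if and only if \eqref{sde} has an invariant probability measure and $\varphi$ is weakly asymptotically stable on some non-empty open set.
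\end{thm}

\begin{proof}
Weak synchronization gives an invariant probability measure. It also gives $|\varphi_t(x)-\varphi_t(y)|\to0$ in probability for all $x,y$. So the conditions are necessary.

Conversely, assume that they hold, with $U$, $\M$ and $t_n$ as in the definition of weak asymptotic stability. By Proposition \ref{pro:fgs}\,(2) there is a minimal weak point attractor $A=\{a_1,\dots,a_N\}$ with exactly $N$ points. We suppose that $N\ge2$ and derive a contradiction from Lemma \ref{lem:rigid}.

\textit{Step 1:} Let $\nu$ be the law of $(a_1,\dots,a_N)$ after an independent uniform permutation of the indices, and let $\mathcal C:=\supp\nu$. Almost surely, $\varphi_t(\omega,\cdot)$ maps $A(\omega)$ bijectively onto $A(\theta_t\omega)$. Moreover $\varphi_t$ is independent of $\F_0$. Hence $\nu$ is invariant for the $N$-point motion.

The set $\mathcal C$ is control invariant. Indeed, let $x\in\mathcal C$, let $\phi$ be attainable on $\{x_1,\dots,x_N\}$, and let $O$ be an open neighborhood of $\phi(x)$. There are $t$ and $g$ with $\varphi_t(g,x)\in O$. By continuity, $\varphi_t(g',x')\in O$ for all $(g',x')$ near $(g,x)$. These pairs have positive $\PP\otimes\nu$-measure, so $\nu(O)>0$. Thus $\phi(x)\in\mathcal C$.

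In particular, $\mathcal C$ is invariant under translations, and $\varphi_t(x)\in\mathcal C$ almost surely for each $x\in\mathcal C$.

\textit{Step 2:} Choose a ball $B(y_0,\delta)\subseteq U$. We claim that
\begin{equation}\label{sep}
 |x_j-x_k|\ge\delta\quad\text{for all }x\in\mathcal C\text{ and }j\ne k.
\end{equation}
Otherwise, after a translation, some $x\in\mathcal C$ has $x_j,x_k\in U$, and so $\nu(x_j,x_k\in U)>0$. For every $\eta>0$, the invariance of $\nu$ and Fatou's lemma give
\begin{align*}
 \nu(|x_j-x_k|\le\eta)&=\liminf_{n\to\infty}\int\PP\big(|\varphi_{t_n}(x_j)-\varphi_{t_n}(x_k)|\le\eta\big)\,d\nu(x)\\
 &\ge\PP(\M)\,\nu(x_j,x_k\in U).
\end{align*}
Letting $\eta\to0$ we get $\nu(x_j=x_k)>0$. This is impossible because the $a_i$ are distinct.

\textit{Step 3:} Let $f_n(y):=1$ if $|\varphi_{t_n}(y)-\varphi_{t_n}(y_0)|<\delta/2$, and $f_n(y):=0$ otherwise. We claim that every $x\in\mathcal C$ tiles. Since $\mathcal C$ is translation invariant, it suffices to consider $z=0$.

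By Step 1 and \eqref{sep}, the points $\varphi_{t_n}(x_j)$ are almost surely $\delta$-separated. Hence $\sum_jf_n(x_j)\le1$. On the other hand, with probability tending to one, each of the $N+1$ points
\[
 \varphi_{t_n}(y_0),\ \varphi_{t_n}(x_1),\dots,\varphi_{t_n}(x_N)
\]
has distance less than $\delta/4$ from the $N$-point set $A(\theta_{t_n}\omega)$. Two of them then have distance less than $\delta/2$ from each other, and one of these two must be $\varphi_{t_n}(y_0)$. In that case $\sum_jf_n(x_j)\ge1$, which proves the claim.

\textit{Step 4:} Let $h_n(y):=\E[f_n(y)\,|\,\M]-1/N$. These functions are measurable and bounded by $1$. Weak asymptotic stability gives $h_n\to1-1/N$ pointwise on $U$. Step 3 and Lemma \ref{lem:dilation} give $\sum_jh_n(z+rx_j)\to0$ for all $z\in\R^d$, $x\in\mathcal C$ and $r\in1+N!\,\N_0$.

Let $h$ be the weak$^*$ limit in $L^\infty(\R^d)$ of a subsequence of $(h_n)$. By dominated convergence, $h=1-1/N\ne0$ a.e.\ on $U$, and $\sum_jh(\cdot+rx_j)=0$ a.e.\ for each such $x$ and $r$. Taking Fourier transforms of tempered distributions,
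\[
 \Big(\sum_je^{ir(\xi,x_j)}\Big)\,\hat h(\xi)=0.
\]
The smooth factor in brackets must vanish on $\supp\hat h$. This set is non-empty and does not depend on $x$ or $r$. Any $\xi\in\supp\hat h$ therefore satisfies \eqref{vanish}, and Lemma \ref{lem:rigid} contradicts the existence of an invariant probability measure. Hence $N=1$.
\end{proof}

\section{Asymptotic stability and the top Lyapunov exponent}\label{sec:lyap}

Let $\rho$ be the invariant probability measure of \eqref{sde}. If $b\in C^1$ satisfies \eqref{osl}, then the top Lyapunov exponent $\lambda_{top}$ is the $\PP\otimes\rho$-a.s.\ constant limit of $\frac1n\log\|D\varphi_n(\omega,x)\|$.

\subsection{A gradient-type SDE with positive top Lyapunov exponent}

For $d\ge3$ and $\e>0$ let
\begin{gather*}
 k_j:=\big(\tfrac12\cos\tfrac{j\pi}3,\ \tfrac12\sin\tfrac{j\pi}3,\ 1,\ 0,\dots,0\big)\in\R^d,\qquad j=1,\dots,6,\\
 V_\e(x):=\e\sum_{j=1}^6\cos(k_j,x)+\frac{\e^3}2|x|^2.
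\end{gather*}
This potential is smooth, its derivatives of order two and higher are bounded, and $e^{-V_\e}$ is integrable. Apart from weak asymptotic stability, the SDE below thus satisfies all hypotheses of \cite[Theorem 3.12]{FGS17}.

\begin{thm}\label{thm:chaos}
Let $d\ge3$, $\sigma>0$ and $b=-\frac{\sigma^2}2\nabla V_\e$. If $\e$ is small enough, then $\lambda_{top}>0$, weak synchronization does not occur, and $\varphi$ is not weakly asymptotically stable on any non-empty open set.
\end{thm}

\begin{proof}
By Theorem \ref{thm:weak} it suffices to prove the first two assertions. After a linear time change we may assume $\sigma=\sqrt2$. The first three coordinates solve a closed equation, so we may also assume $d=3$. Note that $|k_j|^2=5/4$.

\textit{Step 1:} For $v\in\R^3\setminus\{0\}$ let $p:=v_1^2+v_2^2$, $q:=v_3^2$, $n:=p+\frac3{16}q$ and $F(v):=\frac12\log n$. We claim that there is a $c>0$ with
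\[
 Q(v):=\frac25\sum_{j=1}^6(k_j,v)^2\,\big(D^2F(v)k_j,k_j\big)\ge c\quad\text{for all }v\ne0.
\]
Write $(k_j,v)=s_j+v_3$. Then
\[
 n^2\big(D^2F(v)k_j,k_j\big)=\tfrac7{16}n-2\big(s_j+\tfrac3{16}v_3\big)^2.
\]
The averages over $j$ of $s_j$, $s_j^2$, $s_j^3$ and $s_j^4$ are $0$, $\frac18p$, $0$ and $\frac3{128}p^2$. Therefore
\begin{align*}
 \tfrac5{12}n^2Q
 &=\tfrac7{16}\big(p+\tfrac3{16}q\big)\big(\tfrac18p+q\big)-2\big(\tfrac3{128}p^2+\tfrac{457}{2048}pq+\tfrac9{256}q^2\big)\\
 &=\tfrac1{128}p^2+\tfrac3{2048}pq+\tfrac3{256}q^2,
\end{align*}
and the claim follows.

\textit{Step 2:} The generator of the pair $(\varphi_t(x),D\varphi_t(x)v)$ is
\[
 \mathcal L=\Delta_x+\e\mathcal A-\e^3\big((x,\nabla_x)+(v,\nabla_v)\big),
\]
where
\[
 \mathcal A:=\sum_j\big[\sin(k_j,x)\,(k_j,\nabla_x)+\cos(k_j,x)\,D_j\big],\qquad D_j:=(k_j,v)(k_j,\nabla_v).
\]
Let $F_1:=\frac45\sum_j\cos(k_j,x)D_jF$, so that $\Delta_xF_1+\mathcal AF=0$. We have
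\[
 \mathcal AF_1=\frac45\sum_{j,l}\big[\cos(k_l,x)\cos(k_j,x)D_lD_jF-(k_l,k_j)\sin(k_l,x)\sin(k_j,x)D_jF\big].
\]
This is a trigonometric polynomial in $x$ with frequencies $k_j\pm k_l$. The frequency zero arises only from $j=l$. Its coefficient is $\frac25\sum_j(D_j^2F-\frac54D_jF)$, which equals $Q$ because
\[
 D_j^2F=(k_j,v)^2(D^2F\,k_j,k_j)+|k_j|^2D_jF.
\]
Hence $\mathcal AF_1-Q=\sum_{\zeta\ne0}\cos(\zeta,x)R_\zeta(v)$, a finite sum in which each $R_\zeta$ is smooth and homogeneous of degree zero. Let $F_2:=\sum_{\zeta\ne0}|\zeta|^{-2}\cos(\zeta,x)R_\zeta(v)$, so that $\Delta_xF_2+\mathcal AF_1=Q$, and put
\[
 G:=F+\e F_1+\e^2F_2.
\]
The functions $F_1,F_2$ are homogeneous of degree zero in $v$, and $(v,\nabla_vF)=1$. Thus, with $C$ independent of $\e\in(0,1]$,
\begin{align*}
 \mathcal LG&=\e^2Q+\e^3(\mathcal AF_2-1)-\e^4\big(x,\nabla_x(F_1+\e F_2)\big)\\
 &\ge c\e^2-C\e^3-C\e^4|x|=:\chi(x).
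\end{align*}
We also have
\begin{equation}\label{Gbounds}
 \big|G-\log|v|\big|+|\nabla_xG|+|v|\,|\nabla_vG|\le C.
\end{equation}
The density of $\rho$ is proportional to $e^{-V_\e}$. It is therefore at most $e^{12}$ times the Gaussian density with covariance $\e^{-3}\mathrm{Id}$, and $\int|x|\,d\rho\le C\e^{-3/2}$. Hence
\[
 \alpha:=\int\chi\,d\rho\ge c\e^2-C\e^{5/2}>0
\]
for small $\e$. We fix such an $\e$, and from now on constants may depend on it.

\textit{Step 3:} Let $X_0$ have law $\rho$ and be independent of the noise, let $X_t:=\varphi_t(X_0)$, and fix a unit vector $e$. It\^o's formula for $G(X_t,D\varphi_t(X_0)e)$, together with \eqref{Gbounds}, gives
\[
 \E\log|D\varphi_t(X_0)e|\ge\alpha t-C.
\]
Since $Db$ is bounded, $\frac1t\log\|D\varphi_t\|$ is uniformly bounded, and we conclude that $\lambda_{top}\ge\alpha>0$.

Next let $v_t:=\varphi_t(X_0+e)-X_t$. This process never vanishes. As $Db$ and $D^2b$ are bounded,
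\[
 |\dot v_t-Db(X_t)v_t|\le C|v_t|\,(|v_t|\wedge1).
\]
It\^o's formula for $G(X_t,v_t)$ and \eqref{Gbounds} now give
\[
 \E\log|v_t|\ge\alpha t-C-C\int_0^t\E(|v_s|\wedge1)\,ds.
\]
On the other hand, $\frac d{dt}|v_t|\le-\e^3|v_t|+C$, so $|v_t|$ is bounded by a deterministic constant. It follows that
\[
 \liminf_{t\to\infty}\frac1t\int_0^t\E(|v_s|\wedge1)\,ds\ge\frac\alpha C>0.
\]
Weak synchronization would imply $\E(|v_s|\wedge1)\to0$, by dominated convergence in $X_0$. So it does not occur.
\end{proof}

\subsection{Summary, examples and open problems}

Under the regularity assumptions of \cite{FGS17}, a negative exponent is now sufficient by itself.

\begin{cor}\label{cor:lyap}
Let $b\in C^2$ satisfy \eqref{osl}, and let $\|D^2b\|$ grow at most polynomially. Assume that there is an invariant probability measure $\rho$ with $\int\log^+|x|\,d\rho<\infty$, and that $\lambda_{top}<0$. Then weak synchronization occurs. Synchronization occurs if, in addition, either $(b(x),x)/|x|\to-\infty$, or $b$ is a gradient and $\varphi$ has a weak attractor.
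\end{cor}

\begin{proof}
By \cite[Lemma 3.9 and Corollary 3.4]{FGS17}, the assumptions of the first two sentences imply asymptotic stability. Thus Theorem \ref{thm:weak} applies. By \cite[Theorem 3.1]{DS11}, an attractor exists if \eqref{osl} holds and $\limsup_{|x|\to\infty}(b(x),x)/|x|<-\beta_0$, where $\beta_0$ depends only on $d$, $\lambda$ and $\sigma$. The last assertion therefore follows from Theorem \ref{thm:sync}.
\end{proof}

For example, let $V(x)=\frac12|x|^2+\Pi(x)$ with $\Pi$ smooth and $\Z^d$-periodic. Assume that the global minima of $V$ are non-degenerate and that $V$ is not convex. Then $-\nabla V$ is not monotone on any large ball. For small $\sigma$ we have $\lambda_{top}<0$ by \cite[Example 3.7]{FGS17}. The criteria for SDE in that paper give weak synchronization, and Corollary \ref{cor:lyap} gives synchronization.

Theorem \ref{thm:weak} does not need \eqref{osl}, and by a linear change of variables it extends to any invertible noise matrix. It applies to the Lorenz system with noise in all three coordinates. It also applies to the planar equations with strong shear of \cite{CES26}, which have a Gaussian invariant measure but need not generate a global flow. For these equations weak synchronization is therefore equivalent to weak asymptotic stability.

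Two questions remain. We do not know whether Theorem \ref{thm:sync} holds for every drift with a weak attractor, without any of the conditions (a)--(c). We also do not know whether a gradient-type SDE in dimension two can have a positive top Lyapunov exponent. See \cite{BCJ06} for the analogous question about reflected Brownian motion in planar domains.

\end{document}
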